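\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Krein--Rutman theorems for random cones of rank $k$]{Cones of rank $k$ for random linear systems in a Banach space: equivalence with domination and Krein--Rutman theorems without focusing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a linear cocycle in a separable Banach space we prove that, for every $k$, a measurably contracting family of cones of rank $k$ exists if and only if there is a measurably dominated splitting of index $k$. Lian and Wang proved this equivalence for $k=1$. We assume neither integrability nor injectivity, the cones need not be complemented, and the rate of domination is optimal. Eventually contracting cones are characterized as well, and turn out to be strictly weaker. In the setting of the Multiplicative Ergodic Theorem no focusing is needed: a strictly invariant family of $k$-cones forces a gap after the $k$-th Lyapunov exponent whenever this exponent exceeds the index of compactness. The last condition cannot be dropped, even for independent, compact, strongly positive operators.
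\end{abstract}
\maketitle

\section{Introduction}

The Multiplicative Ergodic Theorem of Oseledets \cite{O}, extended to separable Banach spaces by Lian and Lu \cite{LL}, attaches an invariant splitting to each gap in the Lyapunov spectrum. It does not say where the gaps are. The classical way to locate one is to find an invariant cone. For a compact strongly positive operator this is the Krein--Rutman theorem \cite{KR}. Versions for cones of rank $k$, which are not convex, are due to Fusco and Oliva \cite{FO} and to Krasnosel'skij, Lifshits and Sobolev \cite{KLS}.

For continuous cocycles of compact operators over a compact base, strong positivity gives exponential separation. This was proved by Pol\'a\v cik and Tere\v s\v c\'ak \cite{PT} for convex cones and by Tere\v s\v c\'ak \cite{Te} for complemented cones of rank $k$; see Feng \cite{F1,F2} for recent developments. Other descriptions of domination over a compact base use multicones or singular values \cite{BG,BM}, or attractors in the projective bundle \cite{BL}.

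Lian and Wang \cite{LW} studied injective cocycles
\begin{equation}\label{cocycle}
T^n(\om)=A(\te^{n-1}\om)\cdots A(\om)
\end{equation}
in a separable Banach space $X$, over a measure preserving transformation $\te$. They call a family of $k$-cones measurably contracting if $A(\om)$ maps $C(\om)$ into $C(\te\om)$ with a tempered margin $1/\chi(\om)$. They also require a measurable reference splitting adapted to the cones. Their Theorem B derives a measurably dominated splitting from such a family. In the opposite direction it gives a measurably contracting family when $k=1$, and only an \emph{eventually} contracting one when $k>1$, unless an integrability condition is added. Our first result gives the full equivalence. Precise definitions and statements are in Section \ref{S:main}.

\medskip
\noindent{\bf Theorem A.} {\it For every $k$, the system \eqref{cocycle} has a measurably contracting family of $k$-cones if and only if it has a measurably dominated splitting of index $k$. If $\te$ is ergodic, a family with margin $1/\chi$ gives domination at every rate smaller than
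\[
\int\log\frac{\chi+1}{\chi-1}\,d\PP ,
\]
and this bound is optimal.}
\medskip

Here a $k$-cone is any closed union of lines in which the largest dimension of a subspace is $k$. The complementary subspace and the reference splitting assumed in \cite{LW} become conclusions, and $A$ need not be injective. For a large constant $\chi$, our rate is asymptotic to $2/\chi$, while that of \cite{LW} is asymptotic to $1/(2\chi^4)$.

From eventually contracting cones, \cite{LW} obtains separation along a sequence of times of positive density. We determine exactly what these cones detect.

\medskip
\noindent{\bf Theorem B.} {\it An eventually measurably contracting family of $k$-cones exists if and only if there is an invariant splitting of index $k$, with tempered projections, which is exponentially separated in both directions of time. This is strictly weaker than measurable domination, already in $\R^2$.}
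\medskip

A margin is a much stronger requirement than the strong positivity of the Krein--Rutman theorem when $X$ has infinite dimension. Some quantitative condition of this kind, known as focusing, is also assumed in the random theorems of Mierczy\'nski and Shen \cite{MS} and Horan \cite{Ho}. These concern convex cones, possibly without interior; see \cite{AGD} for matrices. Our third result removes focusing for cones with interior points. Let $\mu_1\ge\mu_2\ge\cdots$ be the Lyapunov exponents, repeated by multiplicity, and let $\kappa$ be the index of compactness.

\medskip
\noindent{\bf Theorem C.} {\it Let $\te$ be ergodic, $A$ injective and $\log^+\|A\|$ integrable. Then $\mu_k>\mu_{k+1}$ if and only if $\mu_k>\kappa$ and there is a measurable invariant family of $k$-cones in which every nonzero vector eventually enters the interior.}
\medskip

For a single operator with spectral radius larger than its essential spectral radius, results of this type are known for convex and for complex cones \cite{Zh,Ru}. In finite dimensions, eventual strict invariance is the basis of Wojtkowski's criterion \cite{Wo}. We give a checkable lower bound for $\mu_k$. We also show that the condition $\mu_k>\kappa$ is needed: an independent sequence of compact strongly positive operators of norm at most one may have no invariant line in the cone.

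Our main tool is the oscillation of Hopf \cite{Hopf}, which makes sense without convexity. Its contraction is proved by the two-dimensional computation of Birkhoff and Hopf \cite{Bi,Hopf}, which was adapted to the angle index of a $k$-cone in \cite{KLS,LW}; see \cite{No} for another contraction principle in higher rank. We apply it to vectors outside the cone as well, and so obtain the slow bundle before the fast one. For the converse in Theorem A we modify the cones of \cite{LW} by an infimal convolution of seminorms. This takes the place of the adapted metrics \cite{Go} available over a compact base.

Section \ref{S:main} contains the settings and the main results, and Section \ref{S:cones} the properties of $k$-cones that we need. Theorems A, B and C are proved in Sections \ref{S:A}, \ref{S:B} and \ref{S:C}. The Appendix collects standard facts on temperedness and measurability.

\section{Settings and Main Results}\label{S:main}

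\subsection{Settings}

\subsubsection{Random dynamical system}
Let $(\Omega,\mathcal F,\PP)$ be a complete probability space, $\te$ an invertible bimeasurable transformation preserving $\PP$, and $\mathcal I$ the $\sigma$-algebra of invariant sets. Let $(X,|\cdot|)$ be a real separable Banach space and $A:\Omega\to L(X)$ a strongly measurable map. Assertions about $\om$ are meant to hold on an invariant set of full measure. A positive measurable function $f$ is \emph{tempered} if $n^{-1}\log f(\te^n\om)\to0$ as $n\to\pm\infty$.

We fix an integer $k$ with $1\le k<\dim X$. An invariant measurable rank, as allowed in \cite{LW}, is handled by restricting to its level sets.

An \emph{invariant splitting of index $k$} is a decomposition $X=E(\om)\oplus F(\om)$ with $\dim E(\om)=k$ and strongly measurable projections $\pi_E,\pi_F$, such that $A(\om)E(\om)=E(\te\om)$ and $A(\om)F(\om)\subset F(\te\om)$. We put
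\[
R_n(\om)=\|T^n(\om)|_{F(\om)}\|\,\|(T^n(\om)|_{E(\om)})^{-1}\|,
\]
so that $R_{m+n}(\om)\le R_m(\om)R_n(\te^m\om)$. As in \cite{LW}, the splitting is \emph{measurably dominated} if $\|\pi_E\|$ is tempered and
\begin{equation}\label{dom}
R_n(\om)\le K(\om)e^{-n\delta(\om)}\qquad(n\ge0)
\end{equation}
for a tempered $K\ge1$ and an invariant measurable $\delta:\Omega\to(0,\infty)$.

\subsubsection{$k$-cones}
A \emph{$k$-cone} is a closed set $C\subset X$ with $\R C\subset C$ which contains a subspace of dimension $k$ and none of dimension $k+1$. The \emph{depth} of $v\ne0$ in $C$ is
\[
d_C(v)=\dist(v,X\sm C)/|v|\in[0,1].
\]
A subspace has depth at least $\alpha$ if all its nonzero vectors do. A family $\{C(\om)\}$ of $k$-cones is \emph{invariant} if
\[
A(\om)(C(\om)\sm\{0\})\subset C(\te\om)\sm\{0\}.
\]
For such a family, the separation index of \cite{LW} is
\[
\Delta_n(\om)=\inf\{d_{C(\te^n\om)}(T^n(\om)v):v\in C(\om)\sm\{0\}\}.
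\]
An invariant family is called
\begin{itemize}
\item \emph{measurably contracting} if $\Delta_1\ge1/\chi$ for a tempered $\chi\ge1$;
\item \emph{eventually measurably contracting} if $\Delta_n(\om)\ge1/\chi(\te^n\om)$ for all $n\ge N(\om)$, with $\chi\ge1$ tempered and $N:\Omega\to\{1,2,\dots\}$ measurable;
\item \emph{focusing} if $\Delta_{N(\om)}(\om)\ge\eta(\om)$ for some measurable $N\ge1$ and $\eta>0$;
\item \emph{strictly invariant} if for each $v\in C(\om)\sm\{0\}$ there is $n\ge0$ with $T^n(\om)v\in\inte C(\te^n\om)$.
\end{itemize}
Each property implies the next. If $\te$ is ergodic, focusing just means that some $\Delta_n$ is bounded away from zero on a set of positive measure. The family is \emph{measurable} if $\{(\om,v):v\in C(\om)\}$ is measurable. This is assumed only where stated.

The definitions in \cite{LW} include the following further condition.
\begin{itemize}
\item[{\bf(C2)}] There are strongly measurable projections $P_0(\om)$ of rank $k$, with range $E_0(\om)\subset\inte C(\om)\cup\{0\}$ and with $\ker P_0(\om)\cap C(\om)=\{0\}$.
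\end{itemize}
We do not assume it, except in Theorem \ref{T5}(ii). The cones we construct do satisfy it, so our equivalences also hold with the definitions of \cite{LW}.

\subsection{Main Results}

The first two theorems make up Theorem A.

\begin{theorem}\label{T1}
Let $\{C(\om)\}$ be a measurably contracting family of $k$-cones, with $\Delta_1\ge1/\chi$. Then there is a measurably dominated splitting of index $k$ with $E\subset\inte C\cup\{0\}$ and $F\cap C=\{0\}$. In \eqref{dom} one may take any invariant measurable $\delta$ such that
\begin{equation}\label{rate}
0<\delta<\EE\Big(\log\frac{\chi+1}{\chi-1}\,\Big|\,\mathcal I\Big).
\end{equation}
For every $k$ and every tempered $\chi>1$, this bound is optimal.
\end{theorem}

\begin{theorem}\label{T2}
If there is a measurably dominated splitting of index $k$, then there is a measurable family of $k$-cones which satisfies {\rm(C2)} and is measurably contracting, with
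\[
\chi(\om)=\frac{6K(\te\om)\|\pi_E(\te\om)\|}{1-e^{-\delta(\om)}}.
\]
\end{theorem}

\begin{theorem}\label{T3}
The following are equivalent.
\begin{itemize}
\item[(a)] There is an eventually measurably contracting family of $k$-cones.
\item[(b)] There is an invariant splitting of index $k$ with $\|\pi_E\|$ tempered and
\[
\limsup_{n\to\infty}\tfrac1n\log R_n(\om)<0,\qquad
\limsup_{n\to\infty}\tfrac1n\log R_n(\te^{-n}\om)<0 .
\]
\item[(c)] There is an invariant splitting of index $k$ with $\|\pi_E\|$ tempered, $R_n(\om)\to0$ and $\sup_nR_n(\te^{-n}\om)<\infty$.
\end{itemize}
The family in {\rm(a)} can be chosen to satisfy {\rm(C2)}. These conditions do not imply the existence of a measurably dominated splitting of index $k$.
\end{theorem}

For the last two theorems we assume the hypotheses of the Multiplicative Ergodic Theorem:
\begin{itemize}
\item[{\bf(H)}] $\te$ is ergodic, $A(\om)$ is injective, and $\log^+\|A\|\in L^1(\PP)$.
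\end{itemize}
Let $\kappa$ be the exponential growth rate of the Kuratowski measure of noncompactness of $T^n(\om)$. List the Lyapunov exponents greater than $\kappa$, with multiplicity, as $\mu_1\ge\mu_2\ge\cdots$. If the list is finite or empty, continue it by $\kappa$. When $\mu_j>\mu_{j+1}$, let $X=V_j(\om)\oplus W_j(\om)$ be the Oseledets splitting of index $j$.

\begin{theorem}\label{T4}
Under {\rm(H)}, the following are equivalent.
\begin{itemize}
\item[(a)] $\mu_k>\mu_{k+1}$.
\item[(b)] $\mu_k>\kappa$, and there is a measurable strictly invariant family of $k$-cones.
\item[(c)] $\mu_k>-\infty$, and there is a focusing family of $k$-cones.
\item[(d)] $\mu_k>-\infty$, and there is a measurably contracting family of $k$-cones.
\end{itemize}
For any family as in {\rm(b)} one has $V_k(\om)\subset C(\om)$, and $W_k(\om)$ is the set of vectors whose orbit never enters the interior of the cones. In particular $W_k(\om)\cap C(\om)=\{0\}$.
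\end{theorem}

\begin{theorem}\label{T5}
Assume {\rm(H)}, and let $\{C(\om)\}$ be an invariant family of $k$-cones.
\begin{itemize}
\item[(i)] If $\mu_k>-\infty$ and $\Delta_1\ge\eta$ for a measurable $\eta\ge0$, then
\[
\mu_k-\mu_{k+1}\ge\int\log\frac{1+\eta}{1-\eta}\,d\PP .
\]
\item[(ii)] Suppose that {\rm(C2)} holds, and that $\dist(A(\om)e,X\sm C(\te\om))\ge c(\om)|e|$ for all $e\in E_0(\om)$, with $c\ge0$ measurable. Then $\mu_k\ge\int\log c\,d\PP$.
\end{itemize}
\end{theorem}

For compact operators $\kappa=-\infty$. So under (H) and (C2), a measurable strictly invariant family gives all the conclusions of Theorem \ref{T4} as soon as the operators are compact and $\log c$ is integrable. The condition on $c$ involves only the $k$-dimensional space $E_0$. For $k=1$ and the cone of nonnegative functions with the supremum norm, one can take $c(\om)=\inf A(\om)\mathbf 1$.

\section{Properties of $k$-cones}\label{S:cones}

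Let $C,C'$ be $k$-cones. We say that $T\in L(X)$ maps $C$ to $C'$ \emph{with depth $\sigma\in[0,1]$} if $Tv\in C'\sm\{0\}$ and $d_{C'}(Tv)\ge\sigma$ for all $v\in C\sm\{0\}$. Put
\[
\tau(\sigma)=\frac{1-\sigma}{1+\sigma},\qquad
\osc_C(w,v)=\diam\{s\in\R:w-sv\notin C\},
\]
where $v\in C\sm\{0\}$, $w\in X$ and $\diam\emptyset=0$. Since $C$ is closed, $v+z\in C$ whenever $|z|\le d_C(v)|v|$. Hence
\begin{equation}\label{oscup}
\osc_C(w,v)\le\frac{2|w|}{d_C(v)|v|}\qquad(v\in\inte C).
\end{equation}

\begin{lemma}\label{L:hopf}
Let $T$ map $C$ to $C'$ with depth $\sigma$, and let $\osc_C(w,v)<\infty$. Then:
\begin{itemize}
\item[(i)] $\osc_{C'}(Tw,Tv)\le\tau(\sigma)\osc_C(w,v)$;
\item[(ii)] if $\sigma>0$ and $Tw\notin\inte C'$, then $|Tw|\le\sigma^{-1}\osc_C(w,v)|Tv|$.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $S=\{s:w-sv\notin C\}$ and $S'=\{s:Tw-sTv\notin C'\}$ are open, and $S'\subset S$. If $S\ne\emptyset$, let $a=\inf S$ and $b=\sup S$. Then $x=w-av$ and $y=bv-w$ belong to $C$.

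(i) We may assume $S\ne\emptyset$ and $\sigma>0$. Write $s\in(a,b)$ as $s=b-(b-a)/(1+t)$ with $t>0$. Then $(1+t)(w-sv)=x-ty$. If $Tx=0$ or $Ty=0$, then $S'$ is empty. Otherwise put $\rho=|Tx|/|Ty|$. We have $Tx-tTy\in C'$ for $t\le\sigma\rho$ and for $t\ge\rho/\sigma$. Therefore
\[
\frac{\diam S'}{b-a}\le\frac1{1+\sigma\rho}-\frac1{1+\rho/\sigma}
=\frac{1-\sigma^2}{1+\sigma^2+\sigma(\rho+\rho^{-1})}\le\tau(\sigma).
\]

(ii) We may assume $w\ne0$. Then $w\notin C$, so $a<0<b$. Since $Tw\notin\inte C'$,
\[
\sigma|Tx|\le\dist(Tx,X\sm C')\le|Tx-Tw|=|a||Tv|.
\]
Thus $|Tw|\le(1+\sigma^{-1})|a||Tv|$. Using $y$, we get the same bound with $b$ in place of $|a|$. Finally, $\min(|a|,b)\le(b-a)/2$ and $1+\sigma^{-1}\le2\sigma^{-1}$.
\end{proof}

\begin{lemma}\label{L:chain}
Let $T_i$ map $C_{i-1}$ to $C_i$ with depth $\sigma_i$ for $1\le i\le m$, where $\sigma_m>0$, and put $T=T_m\cdots T_1$. If $v\in\inte C_0$ and $Tw\notin\inte C_m$, then
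\[
\frac{|Tw|}{|Tv|}\le\frac{2}{\sigma_m\,d_{C_0}(v)}\prod_{i<m}\tau(\sigma_i)\,\frac{|w|}{|v|}.
\]
\end{lemma}

\begin{proof}
Start from \eqref{oscup}. Apply Lemma \ref{L:hopf}(i) to $T_1,\dots,T_{m-1}$ and Lemma \ref{L:hopf}(ii) to $T_m$.
\end{proof}

\begin{lemma}\label{L:proj}
If $X=U\oplus F$, where $U$ has depth at least $\alpha>0$ in $C$ and $F\cap\inte C=\emptyset$, then the projection onto $U$ along $F$ has norm at most $1/\alpha$.
\end{lemma}

\begin{proof}
For $u\in U$ and $f\in F$ we have $\alpha|u|\le\dist(u,X\sm C)\le|u+f|$.
\end{proof}

For an invariant family of $k$-cones, define the open set
\[
O(\om)=\{x\in X:T^n(\om)x\in\inte C(\te^n\om)\text{ for some }n\ge0\}.
\]
Note that $0\notin O(\om)$.

\begin{lemma}\label{L:absorb}
Let $L$ be a finite dimensional subspace with $L\sm\{0\}\subset O(\om)$. Then some $T^n(\om)$ maps a neighborhood of the unit sphere of $L$ into $C(\te^n\om)\sm\{0\}$. In particular $\dim L\le k$.
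\end{lemma}

\begin{proof}
The sphere is covered by finitely many of the open sets $T^i(\om)^{-1}\inte C(\te^i\om)$. Take for $n$ the largest index used, and apply invariance.
\end{proof}

\section{Proof of Theorem A}\label{S:A}

\subsection{The splitting of a focusing family}

\begin{prop}\label{P:split}
For every focusing family of $k$-cones there is an invariant splitting of index $k$ such that
\[
E(\om)\subset C(\om),\qquad F(\om)=X\sm O(\om),\qquad F(\om)\cap C(\om)=\{0\},
\]
and $\liminf_n n^{-1}\log R_n(\om)<0$.
\end{prop}

\begin{proof}
For an integer $p\ge1$ and a rational $\sigma\in(0,1)$, let
\begin{equation}\label{G}
G=\{\om:N(\te^{-p}\om)=p,\ \eta(\te^{-p}\om)\ge\sigma\}.
\end{equation}
The saturations of these countably many sets cover $\Omega$. Working on each piece of a countable invariant partition, we may therefore fix $p$ and $\sigma$ and assume that every orbit visits $G$ with positive frequency in both directions of time. Call a time $j$ \emph{good} if $\te^j\om\in G$, and let $\nu_n(\om)$ be the number of good times in $[1,n]$.

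Suppose that the last good time $j\le n$ satisfies $j\ge p$, and that $\Delta_{n-j+p}(\te^{j-p}\om)\ge\beta>0$. The interval $[p,j-p]$ contains at least $\nu_n-2p$ good times. Among these we can choose at least $\nu_n/p-2$ which are pairwise at least $p$ apart. Each of them ends a block of length $p$ with depth $\sigma$. Apply Lemma \ref{L:chain} to these blocks, to the gaps between them with depth $0$, and to the final block $[j-p,n]$. We obtain
\begin{equation}\label{key}
\frac{|T^n(\om)w|}{|T^n(\om)v|}\le\frac{2\,\tau(\sigma)^{\nu_n(\om)/p-2}}{\beta\,d_{C(\om)}(v)}\,\frac{|w|}{|v|}
\end{equation}
for all $v\in\inte C(\om)$ and $w\notin O(\om)$. If $n\ge p$ is itself good, we can take $\beta=\sigma$. If moreover $d_{C(\om)}(v)\ge\sigma$, the constant in \eqref{key} is at most
\[
\ep_n(\om)=2\sigma^{-2}\tau(\sigma)^{\nu_n(\om)/p-2}.
\]
Both $\ep_n(\om)$ and $\ep_n(\te^{-n}\om)$ tend to zero exponentially.

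\smallskip
\emph{Step 1: the slow space.} Put $F(\om)=X\sm O(\om)$. This set is closed and stable under scalar multiplication. A nonzero vector of the cone has depth at least $\sigma$ at all sufficiently late good times. Hence
\begin{equation}\label{Finv}
F(\om)\cap C(\om)=\{0\},\qquad A(\om)^{-1}F(\te\om)=F(\om).
\end{equation}
Suppose that $w_1,w_2\in F(\om)$ and $w_1+w_2\notin F(\om)$. At some good time $m$, the vector $v=T^m(\om)(w_1+w_2)$ has depth at least $\sigma$. Apply \eqref{key} at $\te^m\om$ to $v$ and $T^m(\om)w_i$. Along good times $n\to\infty$ we get $|T^n(\om)w_i|=o(|T^n(\om)(w_1+w_2)|)$ for $i=1,2$, which is impossible. So $F(\om)$ is a closed subspace. Its codimension is at least $k$ by \eqref{Finv}, and at most $k$ by Lemma \ref{L:absorb}.

For each $\om\in G$, choose a $k$-dimensional subspace of $C(\te^{-p}\om)$, and let $U(\om)$ be its image under $T^p(\te^{-p}\om)$. The choice need not be measurable. The space $U(\om)$ is a complement of $F(\om)$ of depth at least $\sigma$, so its projection has norm at most $1/\sigma$.

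\smallskip
\emph{Step 2: measurability of $F$.} Write $m(T|_L)=\inf\{|Tx|:x\in L,\ |x|=1\}$, and put
\[
b_n(\om)=\sup_{\dim L=k}m(T^n(\om)|_L).
\]
This function is measurable, because it suffices to use spaces spanned by vectors from a countable dense set.

Let $\om\in G$ and let $n\ge p$ be good. Put $m_n=m(T^n(\om)|_{U(\om)})>0$, and let the unit vector $u_*\in U(\om)$ attain this minimum. By \eqref{key}, $\|T^n(\om)|_{F(\om)}\|\le\ep_nm_n$. Every $k$-dimensional subspace contains a unit vector $tu_*+f$ with $f\in F(\om)$, and then $|t|\le1/\sigma$ and $|f|\le2/\sigma$. Thus
\[
m_n\le b_n\le\sigma^{-1}(1+2\ep_n)m_n .
\]
For $u\in U(\om)$ and $f\in F(\om)$ we have $|T^n(\om)(u+f)|\ge(|u|-\ep_n|f|)m_n$. Consequently
\[
F(\om)=\{x:|T^n(\om)x|/b_n(\om)\to0\text{ along good times}\}\qquad(\om\in G).
\]
Together with \eqref{Finv}, this shows that $F$ has a measurable graph over $\Omega$.

Enumerate the $k$-tuples from a countable dense subset of $X$. For $\om\in G$, take the first tuple that spans a complement of $F(\om)$ with projection of norm at most $2/\sigma$. Such a tuple exists, since we can approximate a basis of $U(\om)$. Call its span $L_0(\om)$. This choice is measurable by Lemma \ref{L:meas}.

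\smallskip
\emph{Step 3: the fast space.} Let $\om\in G$ and $n\ge p$, with $\om'=\te^{-n}\om\in G$. Let $Q_n(\om)$ be the projection onto $T^n(\om')U(\om')$ along $F(\om)$. Its range has depth at least $\sigma$, so $\|Q_n(\om)\|\le1/\sigma$.

Let $L$ be any complement of $F(\om')$, with projection $P$. By \eqref{Finv}, $T^n(\om')L$ is a complement of $F(\om)$; call its projection $Q$. If $Q_n(\om)y=T^n(\om')u$ with $u\in U(\om')$, then $Qy=T^n(\om')Pu$. Applying \eqref{key} to $u$ and $u-Pu\in F(\om')$, we get
\begin{equation}\label{cauchy}
\|Q_n(\om)-Q\|\le\sigma^{-1}(1+\|P\|)\,\ep_n(\te^{-n}\om).
\end{equation}
If $m\ge n+p$ and $\te^{-m}\om\in G$, we may take $L=T^{m-n}(\te^{-m}\om)U(\te^{-m}\om)$. Then $\|P\|\le1/\sigma$ and $Q=Q_m(\om)$. So the $Q_n(\om)$ converge in norm along good negative times. The limit $\pi_E(\om)$ is a projection with kernel $F(\om)$, and its range $E(\om)$ has depth at least $\sigma$. Taking $L=L_0(\om')$ in \eqref{cauchy} shows that $\pi_E$ is a limit of strongly measurable projections, so it is strongly measurable on $G$.

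If $\om,\te^j\om\in G$ and $j\ge0$, then $Q_{n+j}(\te^j\om)T^j(\om)=T^j(\om)Q_n(\om)$. In the limit this gives $T^j(\om)E(\om)=E(\te^j\om)$. For $\om\notin G$, define $E(\om)$ as the image of $E$ at the most recent visit to $G$. Then $E\subset C$ is an invariant complement of $F$ with a measurable basis, and its projection is strongly measurable by Lemma \ref{L:meas}.

Finally, $R_n(\om)\le\ep_n(\om)$ when $\om\in G$ and $n\ge p$ is good. The assertion on $R_n$ follows for all $\om$ by submultiplicativity.
\end{proof}

Since $E(\om)=T^n(\te^{-n}\om)E(\te^{-n}\om)$, we also have
\begin{equation}\label{Edepth}
E(\om)\text{ has depth at least }\Delta_n(\te^{-n}\om)\text{ for every }n.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
Take the splitting of Proposition \ref{P:split}. By \eqref{Edepth} and Lemma \ref{L:proj}, $E(\om)\subset\inte C(\om)\cup\{0\}$ and $1\le\|\pi_E(\om)\|\le\chi(\te^{-1}\om)$. Put $g=\log\frac{\chi+1}{\chi-1}\in(0,\infty]$. Lemma \ref{L:chain}, applied to single steps, gives
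\[
R_n(\om)\le2\chi(\te^{-1}\om)\chi(\te^{n-1}\om)\exp\Big(-\sum_{j=0}^{n-2}g(\te^j\om)\Big)\qquad(n\ge1).
\]
Given $\delta$ as in \eqref{rate}, choose invariant functions $M<\infty$ and $\ep>0$ such that $h=\min(g,M)-\delta-\ep$ satisfies $\EE(h|\mathcal I)>0$. Then \eqref{dom} holds with
\[
K(\om)=2e^{\delta}\chi(\te^{-1}\om)\cdot\sup_{n\ge0}\big(\chi(\te^n\om)e^{-\ep n}\big)\cdot\sup_{n\ge0}\exp\Big(-\sum_{j<n}h(\te^j\om)\Big).
\]
This function is tempered by Lemma \ref{L:temp}.

For optimality, give $\R^k\oplus\R$ the norm $|e|+|f|$. Let $C=\{|f|\le|e|\}$ and $A(\om)=\operatorname{diag}(I_k,r(\om))$, where $r=(\chi-1)/(\chi+1)$. For $e+f\in C$, the distance to the complement of $C$ is $|e|-|f|$. Hence $\Delta_1=(1-r)/(1+r)=1/\chi$. The splitting is the coordinate one, and $n^{-1}\log R_n\to-\EE(g|\mathcal I)$. \qed

\subsection{Proof of Theorem \ref{T2}}
The natural condition to impose on $e+f$ is $e^{n\delta}|T^nf|\le|T^ne|$ for all $n$. When $k>1$, however, $|T^ne|$ may be very sensitive to the direction of $e$, and no margin is apparent. We replace it by a seminorm whose eccentricity is bounded independently of $n$.

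Put $\gamma_n(\om)=e^{n\delta}\|T^n(\om)|_{F(\om)}\|$. For $e\in E(\om)$ define
\[
q_{\om,n}(e)=\inf\Big\{\sum_{j=0}^n\gamma_{n-j}(\te^j\om)\,|T^j(\om)e_j|\ :\ e=\sum_{j=0}^ne_j,\ e_j\in E(\om)\Big\}.
\]
This is a seminorm on $E(\om)$, and $q_{\om,0}(e)=|e|$. By submultiplicativity and \eqref{dom},
\[
\gamma_n(\om)|e_j|\le\gamma_{n-j}(\te^j\om)\gamma_j(\om)|e_j|\le K(\om)\gamma_{n-j}(\te^j\om)|T^j(\om)e_j|.
\]
Summing over $j$ gives the first inequality below, and the choice $e_0=e$ gives the second:
\begin{equation}\label{q1}
K(\om)^{-1}\gamma_n(\om)|e|\le q_{\om,n}(e)\le\gamma_n(\om)|e| .
\end{equation}
A decomposition of $A(\om)e$ in $E(\te\om)$ pulls back to a decomposition of $e$ with $e_0=0$ and with the same cost. Hence
\begin{equation}\label{q2}
q_{\om,n+1}(e)\le q_{\te\om,n}(A(\om)e).
\end{equation}

Now set
\[
C(\om)=\{e+f\in E(\om)\oplus F(\om):e^{n\delta}|T^n(\om)f|\le q_{\om,n}(e)\text{ for all }n\ge0\}.
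\]
This is a closed union of lines. It contains $E(\om)$ and lies in $\{|f|\le|e|\}$. So it is a $k$-cone, it meets $F(\om)$ only at $0$, and $A(\om)$ annihilates none of its nonzero vectors. The family is measurable, since the infimum defining $q_{\om,n}$ can be taken over $e_1,\dots,e_n$ in the image under $\pi_E(\om)$ of a countable dense set.

Let $v=e+f\in A(\te^{-1}\om)C(\te^{-1}\om)$. By \eqref{q2},
\[
e^{n\delta}|T^n(\om)f|\le e^{-\delta}q_{\om,n}(e)\qquad(n\ge0),
\]
and in particular $|v|\le2|e|$. For any $z=e'+f'$ we have $|e'|+|f'|\le3\|\pi_E(\om)\||z|$. So \eqref{q1} gives
\[
e^{n\delta}|T^n(\om)(f+f')|-q_{\om,n}(e+e')
\le\gamma_n(\om)\Big(3\|\pi_E(\om)\||z|-\frac{1-e^{-\delta}}{K(\om)}|e|\Big).
\]
If $|z|\le|v|/\chi(\te^{-1}\om)$, with $\chi$ as in the statement, the right side is nonpositive for all $n$, and $v+z\in C(\om)$. Thus the family is invariant and $\Delta_1\ge1/\chi$. By \eqref{Edepth}, whose proof applies to any invariant $E\subset C$, condition (C2) holds with $P_0=\pi_E$. \qed

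\section{Proof of Theorem B}\label{S:B}

\begin{proof}[Proof of Theorem \ref{T3}]
(a)$\Rightarrow$(b). The family is focusing, with $\eta(\om)=1/\chi(\te^{N(\om)}\om)$. We use the splitting and the notation of Proposition \ref{P:split} and its proof. By recurrence there is $n$ with $N(\te^{-n}\om)\le n$. So by \eqref{Edepth}, $E(\om)$ has depth at least $1/\chi(\om)$, and $\|\pi_E\|\le\chi$.

If $\nu_n(\om)\ge p$, the last good time $j\le n$ satisfies $j\ge p$, and $N(\te^{j-p}\om)=p$ by \eqref{G}. We may therefore take $\beta=1/\chi(\te^n\om)$ in \eqref{key}, which gives
\[
R_n(\om)\le2\chi(\om)\chi(\te^n\om)\,\tau(\sigma)^{\nu_n(\om)/p-2}.
\]
Both $\nu_n(\om)/n$ and $\nu_n(\te^{-n}\om)/n$ have positive limits, and $\chi$ is tempered. This proves (b).

The implication (b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). Let $D(\om)=\{e+f:|f|\le|e|\}$, and let $C(\om)$ be the closure of
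\[
\bigcup_{n\ge0}T^n(\te^{-n}\om)D(\te^{-n}\om).
\]
With $M(\om)=\sup_nR_n(\te^{-n}\om)$, we have $D(\om)\subset C(\om)\subset\{|f|\le M(\om)|e|\}$. So $\{C(\om)\}$ is an invariant family of $k$-cones satisfying (C2). Let $N(\om)\ge1$ be the least integer such that $R_n(\om)M(\om)\le1/2$ for all $n\ge N(\om)$. For such $n$, the image $T^n(\om)C(\om)$ lies in $\{|f|\le|e|/2\}$. A nonzero vector of this set has depth at least $1/(9\|\pi_E(\te^n\om)\|)$ in $D(\te^n\om)$, and hence in $C(\te^n\om)$. So (a) holds with $\chi=9\|\pi_E\|$.

The last assertion is proved by the following example.
\end{proof}

\begin{example}
Let $\te$ be a Bernoulli shift whose coordinates $L_n\ge1$ satisfy $\EE\log L_0=\infty$. On $\R^2$ put
\[
A(\om)=\operatorname{diag}(1,r(\om)),\qquad r=\frac{L_1}{2L_0L_2}.
\]
For the coordinate splitting,
\[
R_n=2^{-n}\frac{L_n}{L_0\,L_2L_3\cdots L_{n+1}}\le2^{-n}\qquad(n\ge2).
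\]
So condition (b) of Theorem \ref{T3} holds.

Suppose that $E'\oplus F'$ is a measurably dominated splitting of index $1$. Then $|T^nw|/|T^nx|\to0$ for $w\in F'$ and $x\notin F'$, which forces $F'$ to be the vertical axis. Thus $E'$ is spanned by a vector $(1,s(\om))$, and $s(\te^n\om)=R_n(\om)s(\om)\to0$. By recurrence, $s=0$. So the splitting is the coordinate one, and \eqref{dom} gives $r\le K$.

Choose $b$ with $\PP(L_0\le b)>0$. The events $\{L_{3n}\le b,\ L_{3n+1}>e^n,\ L_{3n+2}\le b\}$ are independent, and their probabilities have infinite sum. Hence $r(\te^{3n}\om)>e^n/(2b^2)$ infinitely often, and $K$ cannot be tempered.
\end{example}

\section{Proof of Theorem C}\label{S:C}

Assume (H). We use the following form of the Multiplicative Ergodic Theorem \cite{LL}; see also \cite[Section 6.1]{LW}. Every vector has upper Lyapunov exponent at most $\mu_1$. The exponents greater than $\kappa$ have finite multiplicity and can accumulate only at $\kappa$. If $\mu_j>\mu_{j+1}$, then:
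\begin{itemize}
\item the splitting $V_j\oplus W_j$ is measurably dominated;
\item the cocycle restricted to $V_j$ has exponents $\mu_1,\dots,\mu_j$;
\item vectors in $W_j$ have upper exponent at most $\mu_{j+1}$.
\end{itemize}
If $j=\dim X$, we understand that $W_j=\{0\}$. Taking the largest $j$ with $\mu_j>\mu_k$, or the whole space if there is none, we see that
\begin{equation}\label{slow}
\text{each $k$-dimensional subspace has a nonzero vector of upper exponent}\le\mu_k .
\end{equation}

\begin{lemma}\label{L:gap}
If $\mu_k>-\infty$, then every invariant splitting of index $k$ satisfies
\[
\mu_{k+1}\le\mu_k+\liminf_{n\to\infty}\tfrac1n\log R_n(\om).
\]
\end{lemma}

\begin{proof}
By Kingman's theorem, $\lambda_F=\lim n^{-1}\log\|T^n(\om)|_{F(\om)}\|$ exists in $[-\infty,\infty)$. Since $T^n(\om)-T^n(\om)\pi_F(\om)$ has finite rank, $\kappa\le\lambda_F$. If $\mu_{k+1}>\kappa$, choose $j\ge k+1$ with $\mu_{k+1}=\mu_j>\mu_{j+1}$; then $V_j$ meets $F$ nontrivially. So $\mu_{k+1}\le\lambda_F$ in all cases. Now use the identity $\|T^n|_F\|=R_n\,m(T^n|_E)$, and apply \eqref{slow} to $E(\om)$.
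\end{proof}

\subsection{Proof of Theorem \ref{T4}}
If (a) holds, then $\mu_k>\mu_{k+1}\ge\kappa$, and Theorem \ref{T2} applied to $V_k\oplus W_k$ gives (b) and (d). Clearly (d) implies (c). Proposition \ref{P:split} and Lemma \ref{L:gap} show that (c) implies (a).

Now assume (b). Choose $j\ge k$ with $\mu_k=\mu_j>\mu_{j+1}$, and write $V=V_j$ and $W=W_j$. In this proof $R_n$ refers to $V\oplus W$. By \eqref{dom}, both $R_n(\om)$ and $R_n(\te^{-n}\om)$ tend to zero. Strict invariance means that $C(\om)\sm\{0\}\subset O(\om)$.

\smallskip
\emph{Step 1: $C(\om)\cap V(\om)$ contains a $k$-dimensional subspace.} Take a $k$-dimensional subspace $L\subset C(\om)$ and an injective linear map $J:L\to V(\om)$. The map $\pi_V|_L+tJ$ is injective for all but finitely many $t$. So for suitable small $t$, the space $L'=(I+tJ)L$ is $k$-dimensional and meets $W(\om)$ trivially. By Lemma \ref{L:absorb}, we can also arrange that $T^n(\om)L'\subset C(\te^n\om)$ for some $n$. This image is again $k$-dimensional and meets $W(\te^n\om)$ trivially.

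Let $\Omega_a$ be the set of $\om$ such that $C(\om)$ contains a $k$-dimensional subspace on which $|\pi_Wx|\le a|\pi_Vx|$. This set is measurable by the projection theorem, since the condition can be tested on the rational combinations of a basis. We have just shown that almost every orbit meets $\bigcup_a\Omega_a$. So $\PP(\Omega_a)>0$ for some $a$, and $\te^{-n}\om\in\Omega_a$ for infinitely many $n$.

For these $n$, pushing forward gives $k$-dimensional subspaces $L_n\subset C(\om)$ on which
\[
|\pi_Wx|\le aR_n(\te^{-n}\om)|\pi_Vx| .
\]
The Grassmannian of $V(\om)$ is compact, so a subsequence of $\pi_VL_n$ converges to a $k$-dimensional subspace of $V(\om)$. Each vector of the limit is a limit of vectors from the $L_n$, and therefore lies in $C(\om)$.

\smallskip
\emph{Step 2: $j=k$.} Suppose that $j>k$. By Step 1, $C\cap V$ is an invariant family of $k$-cones in $V$. Each of its nonzero vectors enters the interior relative to $V$ at some time. It then stays there, because $A(\om):V(\om)\to V(\te\om)$ is a homeomorphism. By compactness of the unit sphere of $V(\om)$, the separation index $\Delta_n(\om)$ of this family is positive for all large $n$. It is measurable by Lemma \ref{L:meas}. So the family $C\cap V$ is focusing.

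Choose measurable isomorphisms $\R^j\to V(\om)$ which are uniformly bounded together with their inverses. For instance, approximate an Auerbach basis by vectors from the image under $\pi_V(\om)$ of a countable dense set. This transports $A|_V$ to a cocycle on $\R^j$ which satisfies (H), has exponents $\mu_1,\dots,\mu_j$, and has a focusing family of $k$-cones. The implication (c)$\Rightarrow$(a) gives $\mu_k>\mu_{k+1}\ge\mu_j$, a contradiction.

Hence $j=k$. This proves (a), and Step 1 now says that $V(\om)\subset C(\om)$.

\smallskip
\emph{Step 3: $O(\om)=X\sm W(\om)$.} The open set $O(\om)$ contains the compact unit sphere of $V(\om)$. So for some $\beta>0$ it contains all nonzero $x$ with $|\pi_Wx|\le\beta|\pi_Vx|$. For fixed $\beta$, the set of $\om$ with this property is measurable, by Lemma \ref{L:meas} and the projection theorem. Fix $\beta$ for which it has positive measure.

If $x\notin W(\om)$, then $|\pi_WT^n(\om)x|/|\pi_VT^n(\om)x|\to0$. By recurrence, $T^n(\om)x\in O(\te^n\om)$ for some $n$, and so $x\in O(\om)$. If some $w\in W(\om)$ also belonged to $O(\om)$, then all nonzero vectors of $V(\om)\oplus\R w$ would lie in $O(\om)$. This space has dimension $k+1$, which contradicts Lemma \ref{L:absorb}. \qed

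\subsection{Proof of Theorem \ref{T5}}
(i) We may assume that $\PP(\eta\ge\sigma)>0$ for some $\sigma>0$. Then the family is focusing, and Proposition \ref{P:split} applies. Suppose that $\eta(\te^{-1}\om)\ge\sigma$ and $\eta(\te^{n-1}\om)\ge\sigma$. By \eqref{Edepth} and Lemma \ref{L:chain},
\[
R_n(\om)\le2\sigma^{-2}\prod_{i=0}^{n-2}\tau(\eta(\te^i\om)).
\]
On a set of positive measure this holds for infinitely many $n$. The claim follows from Birkhoff's theorem and Lemma \ref{L:gap}.

(ii) The map
\[
S_n(\om)=P_0(\te^n\om)T^n(\om)|_{E_0(\om)}:E_0(\om)\to E_0(\te^n\om)
\]
is injective by invariance and (C2), hence bijective. Given $e\in E_0(\om)$, choose $h\in E_0(\te\om)$ with $S_n(\te\om)h=S_{n+1}(\om)e$. Then $T^n(\te\om)(A(\om)e-h)$ lies in the kernel of $P_0(\te^{n+1}\om)$. So $A(\om)e-h\notin\inte C(\te\om)$, and therefore $|h|\ge c(\om)|e|$. This proves $m(S_{n+1}(\om))\ge c(\om)\,m(S_n(\te\om))$. By induction,
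\[
m(T^n(\om)|_{E_0(\om)})\ge\|P_0(\te^n\om)\|^{-1}\prod_{i=0}^{n-1}c(\te^i\om).
\]
We have $c\le\|A\|$, so Birkhoff's theorem applies to $\log c$. By recurrence, $\|P_0(\te^n\om)\|$ is bounded along a subsequence. Hence every nonzero vector of $E_0(\om)$ has upper exponent at least $\int\log c\,d\PP$, and \eqref{slow} finishes the proof. \qed

\subsection{Compactness and strong positivity are not enough}
The next example shows that $\mu_k>\kappa$ cannot be omitted from Theorem \ref{T4}(b).

\begin{example}
Let $X$ be the space of convergent sequences $(x_i)_{i\ge1}$ with the supremum norm. Let $X_+$ be its nonnegative cone, and put $C=X_+\cup(-X_+)$. Write $u_j$ for the $j$-th unit sequence, and set
\[
a_i=2^{-8^i},\qquad\varphi(x)=\sum_ia_ix_i,\qquad Dx=(2^{-i}x_i)_i,
\]
\[
A_jx=\varphi(x)u_j+a_j\big(\varphi(x)\mathbf 1+Dx\big).
\]
The set $C$ is a $1$-cone satisfying (C2), with $E_0=\R\mathbf 1$ and complement $\ker\varphi$. Each $A_j$ is compact, has norm at most $1$, and maps $X_+\sm\{0\}$ into $\inte X_+$. It is also injective: if $A_jx=0$, the limit of the coordinates gives $\varphi(x)=0$, and then $Dx=0$.

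Let $\te$ be the shift on independent symbols $(\om_n)_{n\in\mathbb Z}$ with $\PP(\om_0=j)=2^{-j}$, and put $A(\om)=A_{\om_0}$. We claim that almost surely
\[
\bigcap_{n\ge0}T^n(\te^{-n}\om)C=\{0\}.
\]
For $x\in X_+$ and all $j,l$ we have
\[
\varphi(A_lx)\le3a_l\varphi(x),\qquad(A_lx)_j\ge a_l2^{-j}x_j,\qquad(A_jx)_j\ge\varphi(x).
\]
So after an application of $A_j$, the ratio $\varphi(x)/x_j$ is at most $3a_j$. Each later step multiplies it by at most $3\cdot2^j$.

The symbol $j$ is absent from $\om_{-1},\dots,\om_{-j2^j}$ with probability at most $e^{-j}$. Almost surely, then, it is present there for all large $j$. A nonzero $x\in X_+$ in the intersection would satisfy, for all large $j$,
\[
0<\frac{\varphi(x)}{|x|}\le3a_j(3\cdot2^j)^{j2^j}\le3\cdot2^{-8^j+j(j+2)2^j}.
\]
The right side tends to zero, which proves the claim. In particular $C$ contains no invariant family of lines. By Theorem \ref{T4}, $\mu_1=\kappa=-\infty$.
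\end{example}

\appendix
\section{Temperedness and measurability}

\begin{lemma}\label{L:temp}
Let $\chi\ge1$ be tempered and let $\ep>0$ be invariant. Let $h$ be measurable, with $|h|$ bounded by a finite invariant function and $\EE(h|\mathcal I)>0$. Then the functions
\[
\tilde\chi(\om)=\sup_{n\ge0}\chi(\te^n\om)e^{-\ep n},\qquad
H(\om)=\sup_{n\ge0}\exp\Big(-\sum_{j<n}h(\te^j\om)\Big)
\]
are tempered.
\end{lemma}

\begin{proof}
For $0<\ep'<\ep$ we have $\chi(\te^m\om)\le B(\om,\ep')e^{\ep'|m|}$ for all $m\in\mathbb Z$, and $\tilde\chi$ inherits this bound. The function $H$ is finite by Birkhoff's theorem. It satisfies $\log H=\max(0,\log H\circ\te-h)$, so $|\log H\circ\te-\log H|\le|h|$. Hence $n^{-1}\log H(\te^n\om)$ converges as $n\to\pm\infty$, and the limits are zero by recurrence.
\end{proof}

The \emph{projection theorem} \cite[Theorem III.23]{CV} states that if $Y$ is Polish and $(\Omega,\mathcal F,\PP)$ is complete, then every $\mathcal F\otimes\mathcal B(Y)$-measurable set projects to an element of $\mathcal F$.

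\begin{lemma}\label{L:meas}
{\rm(i)} Let $F(\om)$ be closed subspaces of codimension $k$ with measurable graph, and let $x_1,\dots,x_k:\Omega\to X$ be measurable. The set of $\om$ where the $x_i(\om)$ span a complement of $F(\om)$ is measurable. On this set, the projection onto their span along $F(\om)$ is strongly measurable.

{\rm(ii)} For a measurable invariant family of cones, the functions $\Delta_n$ and the graphs of $\inte C$ and of $O$ are measurable. The same holds for the family $C\cap V$ in $V$, when $V$ is the range of a strongly measurable invariant projection.
\end{lemma}

\begin{proof}
(i) The complement of the set in question is the projection of
\[
\Big\{(\om,t):t\in\R^k\sm\{0\},\ \sum t_ix_i(\om)\in F(\om)\Big\}.
\]
On the set itself, the coordinates of $x$ are the unique $t$ with $x-\sum t_ix_i(\om)\in F(\om)$. So the event that they lie in a given Borel set is again a projection.

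(ii) The event $\{\Delta_n<s\}$ is the projection of the measurable set of $(\om,v,y)$ with $v\in C(\om)\sm\{0\}$, $y\notin C(\te^n\om)$ and $|T^n(\om)v-y|<s|T^n(\om)v|$. For $C\cap V$, require also that $v$ and $y$ lie in the corresponding fibres of $V$. In the same way, $\dist(x,X\sm C(\om))$ is measurable in $\om$. It is continuous in $x$, hence jointly measurable, and the assertions on the graphs follow.
\end{proof}

\end{document}
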